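# What the semiclassical spectrum determines in one degree of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vũ Ngọc proved that the spectrum modulo $O(h^2)$ of a one-dimensional pseudodifferential operator determines its principal symbol up to symplectomorphism, among Morse symbols whose periods satisfy a non-resonance condition. We remove this condition for analytic symbols and weaken it for smooth ones. When the whole spectrum is given, we prove uniqueness among all smooth symbols. When subprincipal symbols vanish, we determine exactly which Morse symbols are isospectral modulo $o(h)$. For symbols with distinct saddle values, this gives a necessary and sufficient condition for spectral determination.

## 1. Introduction

### 1.1 Setting

Let $I\subset\mathbb R$ be an open interval, possibly unbounded, and let $h$ range over a set $\mathcal J\subset(0,1]$ accumulating at $0$. A Weyl operator $P=\mathrm{Op}_h(p_h)$ on $L^2(\mathbb R)$ is *admissible* on $I$ if:

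- $p_h\sim p+hp_1+\cdots$ is a real classical symbol in $S(m)$, for an order function $m\ge1$, and $1+|p|\ge m/C$ (see [DS]);
- $p^{-1}(K)$ is compact for every compact $K\subset I$.

This includes the setting of [V]. Objects attached to a second admissible operator carry a tilde. Hypotheses on $p$ refer to its restriction to $p^{-1}(I)$.

The symbols $p,\tilde p$ are *equivalent* if $p=\tilde p\circ\kappa$ for a symplectomorphism $\kappa:p^{-1}(I)\to\tilde p^{-1}(I)$.

The operators are *isospectral modulo $o(h)$* if the following holds for every compact $K\subset I$. For small $h\in\mathcal J$ there is a bijection between sub-multisets of the two spectra, containing all eigenvalues in $K$, which moves points by $o(h)$ uniformly. Other precisions are defined likewise.

We call $p$ *simple* if it is Morse with finitely many critical points, no two saddles share a value, and no two extrema share a value.

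A *leaf* is a connected component of a level set $p^{-1}(E)$, $E\in I$. A regular leaf is a periodic orbit. It has a primitive period $T>0$ and an action $A=\oint\xi\,dx$, which is the signed area it encloses. Along a family of leaves, $dA/dE=T$.

### 1.2 Previous results

Vũ Ngọc [V] proved that isospectrality modulo $O(h^2)$ implies equivalence if **both** symbols are simple and satisfy:

> (NR) For any two distinct families of leaves and all positive integers $j,j'$, the function $jT_k-j'T_l$ has only zeros of finite order.

In [V] this condition is printed only for energies strictly between consecutive critical values. It must be read as holding wherever the periods are finite, including at extrema; see Lemma 7 and Example 4.

Le Floch [LF] proved the Berezin–Toeplitz analogue. The survey [V2] states both results with the genericity assumption on the periods, and I know of no later improvement.

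Within the class of Schrödinger operators, Colin de Verdière [C1] recovers a multi-well potential itself from the spectrum modulo $o(h^4)$. Among other things, he assumes that $T_k-T_l$ has only zeros of finite order. He notes that the two wells of every quartic double well have identical periods. So this basic example is excluded from all these theorems. The isospectral potentials of [C1, GH] are single wells, and their Hamiltonians are equivalent.

### 1.3 New results

The *label* of a leaf is $\nu=T$. If $\mathcal J=(0,1]$, one may take $\nu=(T,A)$ instead, which weakens the hypotheses below. The *jet* of a regular leaf or of a nondegenerate extremum is the Taylor series of $\nu$ in the energy. Two distinct such leaves are **twins** if they have the same energy and the same jet.

**Theorem A.** *Let $P,\tilde P$ be admissible and isospectral modulo $o(h)$, with $p,\tilde p$ simple. Suppose that at one common regular value neither symbol has twins. If $p$ has no twins, or if $p$ is real-analytic, then $p$ and $\tilde p$ are equivalent.*

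The condition at one energy is automatic if $I$ contains a point outside the ranges of both symbols. Condition (NR) excludes twins, so Theorem A contains the theorem of [V]. It allows arbitrary resonances with $j\ne j'$. In the analytic case it also allows identical periods.

**Theorem B.** *Let $P$ be admissible on $I=\mathbb R$, with $p$ simple and either real-analytic or without twins. Let $\tilde P$ be **any** admissible operator that is isospectral to $P$ modulo $o(h/|\log h|)$. Then $p=\tilde p\circ\kappa$ for a symplectomorphism $\kappa$ of $\mathbb R^2$.*

Here $\tilde p$ is not assumed to be analytic, generic, or even Morse. The theorem applies to $\xi^2+V(x)$ for every confining Morse polynomial $V$ with distinct critical values. Theorems A and B allow arbitrary subprincipal symbols and need only one sequence of values of $h$.

**Theorem C.** *Let $\mathcal J=(0,1]$. Let $P,\tilde P$ be admissible with $p_1=\tilde p_1=0$, and let $p$ be any Morse function. Then $P,\tilde P$ are isospectral modulo $o(h)$ if and only if $\tilde p$ is Morse and, at every common regular value, the multisets of actions of the leaves of $p$ and of $\tilde p$ coincide.*

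Two regular twins for $\nu=(T,A)$ bound disjoint discs of equal area. An **exchange** swaps the restrictions of $p$ to these discs; Section 7 gives the construction.

**Theorem D.** *Let $\mathcal J=(0,1]$, and let $P$ be admissible with $p_1=0$. Suppose $p$ is Morse, with finitely many critical points and distinct saddle values. The following are equivalent.*

1. *Every admissible $\tilde P$ with $\tilde p_1=0$ that is isospectral to $P$ modulo $o(h)$ has $\tilde p$ equivalent to $p$.*
2. *The same holds with $O(h^2)$ in place of $o(h)$.*
3. *Every symbol obtained from $p$ by finitely many exchanges is equivalent to $p$.*

*These conditions hold if $p$ has no twins, if $p$ is analytic, or if $I=\mathbb R$ and $p$ is a smooth even double well.*

Section 8 shows that $o(h)$ cannot be replaced by $O(h)$. It also gives a continuum of inequivalent simple symbols with quantizations that are isospectral modulo $O(h^\infty)$. Thus "analytic" cannot be replaced by "smooth".

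## 2. Preliminaries

### 2.1 Classical facts

Let $p$ be Morse. Its *Reeb graph* $\Gamma$ is the space of leaves. The edges of $\Gamma$ are the components of the set of regular leaves. A *strand* is a continuous family of leaves over an interval of regular values. For regular $E$, let $R(E)$ be the sum of the periods of the leaves over $E$. Then $p_*(dx\,d\xi)=R\,dE$.

As $E$ tends to $c\in I$ from one side, a strand tends to a leaf of one of three kinds.

- **A regular leaf.** Then $T,A$ are smooth across $c$, and $A(c)\neq0$.
- **An extremum.** Then $T,A$ are smooth up to $c$, with $T(c)>0$ and $A(c)=0$.
- **A leaf with $v\ge1$ saddles.** Then $T\asymp|\log|E-c||$, and $A$ has a nonzero limit. The leaf is a connected planar 4-valent graph. By Euler's formula, exactly $v+2$ strands tend to it, counting both sides.

Strands of the first two kinds are *bounded* at $c$, and the others are *unbounded*. If $p$ is analytic, the period of a bounded strand continues analytically past $c$. At an extremum this follows by integrating the area form over discs in analytic Morse coordinates.

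When $v=1$, two strands (the *branches*) lie on one side of $c$, and one (the *trunk*) lies on the other. With $s=E-c$, their periods are
$$T_i=-a(s)\log|s|+b_i(s)\quad(i=1,2),\qquad T_{\rm trunk}=-2a(s)\log|s|+b_1(s)+b_2(s).\tag{1}$$
Here $a,b_1,b_2$ are smooth near $0$, and $a(0)>0$. Indeed, by [CV] there are symplectic coordinates at the saddle in which $x\xi=f(p)$. Each passage through the box $|x|,|\xi|\le r$ takes time $|f'(E)|\log(r^2/|f(E)|)$. The times spent on the two arcs outside the box are smooth in $E$.

**Lemma 1.** *Let $p,\tilde p$ be Morse, with finitely many critical points and at most one on each leaf. If a homeomorphism $\Gamma\to\tilde\Gamma$ preserves energy and period, then $p,\tilde p$ are equivalent.*

*Proof.* We use the classification in [IKM, §3], which refines [DMT]. Two Morse functions with distinct critical values on a closed connected symplectic surface are conjugate by a symplectomorphism if their Reeb graphs are isomorphic, preserving the function and the measure $T\,dE$.

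Over an edge there are coordinates $(E,\varphi)$, $\varphi\in\mathbb R/\mathbb Z$, in which the symplectic form is $T(E)\,dE\wedge d\varphi$. Take small saturated neighbourhoods of two corresponding critical leaves. On each boundary annulus, prolong $T$ to a positive, eventually constant function, and close the annulus with a harmonic oscillator cap. Do this identically for both symbols, with distinct new critical values.

We obtain two spheres of equal area, which are symplectomorphic by Moser's theorem. The quoted classification conjugates the two functions. The conjugacy induces the given map of graphs, since a tree with distinct vertex values has no nontrivial energy-preserving automorphism.

Thus the homeomorphism lifts near every vertex. Over an edge, its lifts are exactly the maps $(E,\varphi)\mapsto(E,\varphi+g(E))$. Interpolating $g$ along each edge gives a global lift. ∎

**Lemma 2.** *Suppose two finite families of smooth vector-valued functions have equal multisets of values at points $E_n\to c$, with $E_n\ne c$. Then they have equal multisets of Taylor series at $c$.*

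*Proof.* One bijection works for infinitely many $n$. A smooth function whose zeros accumulate at $c$ is flat at $c$. ∎

### 2.2 Semiclassical facts

We use the standard calculus [DS] and the following two results.

**Weyl's law** [DS, Chapters 8–9]. For $f\in C_c^\infty(I)$,
$$\operatorname{Tr}f(P)=\frac1{2\pi h}\iint\big(f(p)+hf'(p)p_1\big)\,dx\,d\xi+O(h).\tag{W}$$

**The Bohr–Sommerfeld rule** ([HR], [C2], [V, §3], [V3, §6]). Near a regular value, the spectrum agrees modulo $O(h^2)$, with multiplicity, with the union over all strands of the solutions $\lambda$ of
$$A(\lambda)+h\theta(\lambda)\in2\pi h\mathbb Z,\qquad \theta=\pi-\oint p_1\,dt.\tag{BS}$$
For $p_1=0$, this remains true near a level whose only critical points are nondegenerate extrema.

Isospectrality modulo $o(h)$, or at any finer precision, is *local in energy*. Indeed, by (W) the overlap of two open windows contains a gap of length at least $h/C$ in the union of the two spectra. No matched pair straddles this gap, so one can switch there from one matching to the other.

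## 3. Comparison at a regular energy

In this section $P,\tilde P$ are admissible and isospectral modulo $o(h)$. We say that *the labels agree* at $E$ if the leaves of $p$ and of $\tilde p$ over $E$ have the same multiset of labels.

Poisson summation is used for this problem in [V, C1]. We apply it at a single energy, and then use the extremal argument known from the theory of unions of arithmetic progressions; compare [S].

**Lemma 3.** *Let $E$ be a common regular value, and let $p$ have $N$ leaves over $E$.*

(a) *$R(E)=\tilde R(E)$.*

(b) *Every period of $\tilde p$ over $E$ equals $(j/j')T$, for a period $T$ of $p$ over $E$ and positive integers $j\le N$ and $j'$.*

(c) *One can delete pairs of leaves over $E$ with equal labels, one leaf from each symbol, so that the following holds. The label of any remaining leaf of minimal period is carried by two remaining leaves of $p$, or by two remaining leaves of $\tilde p$. In particular, the labels agree if each symbol has pairwise distinct labels over $E$.*

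(d) *If $\mathcal J=(0,1]$ and $p_1=\tilde p_1=0$, the labels $(T,A)$ agree.*

*Proof.* Take any sequence $h\to0$ in $\mathcal J$ along which $w_\gamma=\lim e^{i(A_\gamma/h+\theta_\gamma)}$ exists for every leaf $\gamma$ of either symbol over $E$. By (BS), the measures $\sum_{\lambda}\delta_{(\lambda-E)/h}$, summed over the eigenvalues of $P$ near $E$, converge vaguely to
$$\sum_\gamma\ \sum_{s:\,w_\gamma e^{iT_\gamma s}=1}\delta_s=\frac1{2\pi}\sum_\gamma T_\gamma\sum_{j\in\mathbb Z}w_\gamma^je^{ijT_\gamma s}\,ds.\tag{2}$$
The limit for $\tilde P$ is the same measure. Comparing Fourier transforms at frequency $0$ gives (a).

Among $N+1$ consecutive points of a progression for $\tilde P$, two lie in the same progression for $P$. This gives (b).

We claim that there are numbers $z_\gamma$ of modulus one such that, for every $v$,
$$\sum_{\gamma,\ j\ge1:\ j\nu_\gamma=v}T_\gamma z_\gamma^j=\sum_{\tilde\gamma,\ j\ge1:\ j\nu_{\tilde\gamma}=v}T_{\tilde\gamma}z_{\tilde\gamma}^j.\tag{3}$$
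For $\nu=T$, this follows from (2) with $z=w$.

For $\nu=(T,A)$, fix $\tau>0$ and consider the trigonometric polynomial
$$u\longmapsto\sum_{jT_\gamma=\tau}T_\gamma e^{ij\theta_\gamma}e^{ijA_\gamma u}.$$
By (2) and compactness, it differs from its counterpart for $\tilde P$ by $o(1)$ as $u=1/h\to\infty$. A trigonometric polynomial that tends to zero vanishes identically. So (3) holds with $z=e^{i\theta}$.

Now delete pairs with equal $(\nu,z)$ for as long as possible. This preserves (3). If $v$ is the label of a remaining leaf of minimal period, only $j=1$ contributes to (3). Hence $\sum z_\gamma=\sum z_{\tilde\gamma}$, summed over the remaining leaves with label $v$.

If each sum had at most one term, each would have exactly one, and that pair could be deleted. This proves (c). In case (d) all $z$ equal $-1$, so both sums would be nonempty and again a pair could be deleted. Hence no leaf remains. ∎

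**Lemma 4.** *If $p$ is Morse, so is $\tilde p$.*

*Proof.* By (W), $p$ and $\tilde p$ push area forward to the same measure on $I$. So $\{|\tilde p-c|\le\varepsilon\}$ has area $O(\varepsilon|\log\varepsilon|)$ for each $c\in I$. Near a degenerate critical point of value $c$, we would have $|\tilde p-c|\le C(u^2+|v|^3)$ in suitable affine coordinates. The area would then be at least $\varepsilon^{5/6}/C$, a contradiction. ∎

## 4. Proof of Theorem A

The critical values of $p$ and $\tilde p$ cut $I$ into finitely many open *regular intervals*. Call such an interval *good* if the labels agree at all its points.

We first make an observation. Suppose neither symbol has twins at a common regular value $E$. Then each symbol has pairwise distinct labels on a punctured neighbourhood of $E$. By Lemma 3(c) and continuity, the labels agree near $E$.

By hypothesis, the labels therefore agree on some nonempty open set. In the analytic case we use $\nu=T$ from now on.

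### Step 1. A regular interval is good if the labels agree on a nonempty open subset of it

*The case without twins.* Let $Z$ be the interior of the subset where the labels agree. At a limit point $E$ of $Z$ in the interval, the multisets of jets agree by Lemma 2. So $\tilde p$ has no twins at $E$ either, and $E\in Z$ by the observation. Thus $Z$ is open, closed and nonempty.

*The analytic case.* The integers $j'$ in Lemma 3(b) are locally bounded. So, locally, the graph of each period $\tilde T$ lies in a finite union of graphs of analytic functions $rT$, with $r\in\mathbb Q$.

Distinct analytic germs at a point differ on a punctured neighbourhood. Hence $\tilde T$ equals one of these germs on each side of the point. Since $\tilde T$ is smooth, it is the same germ on both sides. Therefore $\tilde T$ is analytic, and
$$\tilde T=rT\quad\text{on the whole regular interval,}\tag{4}$$
for one strand of $p$ and one $r\in\mathbb Q$. This holds on every regular interval. Step 1 now follows from Lemma 2 and analytic continuation.

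### Step 2. Matching the leaves at a critical level

Let $c$ be the common endpoint of a good interval and another regular interval $U$. Near $c$, unbounded strands have larger periods than bounded ones. So on the good side the labels agree separately for bounded and for unbounded strands.

Hence $p$ has a saddle at level $c$ if and only if $\tilde p$ does. In that case their branches lie on the same side of $c$, and $a(0)=\tilde a(0)$ in (1).

For small $\pm s>0$, formula (1) gives
$$R(c+s)=-2a(s)\log|s|+b_1(s)+b_2(s)+S_\pm(s).$$
Here $S_\pm$ is the sum of the periods of the bounded strands, and $a=b_i=0$ if there is no saddle. Asymptotic expansions in $s^k\log|s|$ and $s^k$ are unique, and $R=\tilde R$. So $S_+-S_-$ and $\tilde S_+-\tilde S_-$ agree as formal Taylor series.

The regular leaves at level $c$ cancel in $S_+-S_-$. What remains is the series of $T$ at a minimum, or that of $-T$ at a maximum, or zero if there is no extremum. Since $T>0$, the two symbols have the same kind of extremum at level $c$, with the same jet, or neither has one.

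Apply Lemma 2 on the good side, and remove the extremum if its strand lies on that side. We find that the regular leaves at level $c$ have the same multiset of jets. Therefore:

> (∗) The bounded strands of $p$ and of $\tilde p$ over $U$ have the same multiset of jets at $c$.

### Step 3. The interval $U$ is good

*The case without twins.* The jets in (∗) are pairwise distinct for each symbol. If $p$ has two branches over $U$, their labels do not coincide on any interval. So there is a nonempty open set of energies in $U$, as close to $c$ as we wish, at which:

- the labels of $p$ are pairwise distinct;
- the only possible coincidence among the labels of $\tilde p$ is between its two branches.

Apply Lemma 3(c) at such an energy, and suppose some leaf remains. Then $\tilde p$ has two branches there, both remain, and they have a common label $v$. Moreover, every remaining leaf of minimal period has label $v$.

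No leaf on a bounded strand remains, because its period would be smaller. Neither branch of $p$ was deleted, since it could only have been paired with a branch of $\tilde p$. So exactly the four branches remain.

By Lemma 3(a), the periods of the two branches of $p$ add up to twice the minimal period. Both are therefore minimal, and both branches have label $v$. This is a contradiction. Thus the labels agree on an open subset of $U$, and Step 1 applies.

*The analytic case.* By (4), each bounded period of $\tilde p$ over $U$ is a multiple of a bounded period of $p$. It therefore continues analytically past $c$. By (∗), the bounded periods agree as functions on $U$.

If a trunk lies over $U$, its period agrees because $R=\tilde R$. If two branches lie over $U$, then (4) makes each branch period of $\tilde p$ equal to $r$ times a branch period of $p$. Since $a(0)=\tilde a(0)$, we have $r=1$. After matching one branch in this way, $R=\tilde R$ matches the other.

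By induction, all regular intervals are good, and Step 2 applies at every critical level.

### Step 4. Reconstruction of the graph

*The case without twins.* Send each non-saddle leaf of $p$ to the unique leaf of $\tilde p$ with the same energy and jet. Send each saddle leaf to the saddle leaf of the same energy. This is a bijection $\Gamma\to\tilde\Gamma$ preserving energy and period.

Two different jets differ in some derivative of finite order, and this persists at nearby energies. Convergence to a saddle leaf is characterised by $T\to\infty$. Hence the bijection and its inverse are continuous, and Lemma 1 applies.

*The analytic case.* On every edge $e$ of either graph, the period is analytic and continues past any extremal end. For $\tilde\Gamma$, this follows from Step 3 and the smoothness of the period along the edge.

Let $\tau_e$ be the maximal real-analytic continuation of this period to an interval $(u,v)\subset I$. An extremal end of $e$ lies strictly inside $(u,v)$. Any other end is a saddle or an end of $I$, so it lies at $u$ or $v$. No edge has two extremal ends, since $\mathbb R^2$ contains no sphere.

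Fix such a function $\tau$ on $(u,v)$. The edges with $\tau_e=\tau$ have energy intervals of three types:

- $(u,v)$;
- $(\alpha,v)$, with a minimum at level $\alpha$;
- $(u,\beta)$, with a maximum at level $\beta$.

Let $n_\tau(E)$ count these edges over a regular value $E\in(u,v)$. It is the number of leaves over $E$ whose period germ is that of $\tau$, so it is the same for both graphs.

Extremal values are distinct. Hence $n_\tau$ jumps by $+1$ exactly at the levels $\alpha$, and by $-1$ exactly at the levels $\beta$. It therefore determines the multiset of these edges, together with the types of their ends.

Every non-extremal end with energy in $I$ is attached to the unique saddle of that energy. So the graphs are isomorphic, preserving energy and period, and Lemma 1 applies. ∎

## 5. The trace at a critical level, and Theorem B

Let $p$ be Morse, and translate the level under study to $0$. Take $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$, equal to $1$ near $0$, and with no nonzero critical value in its support. Put
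$$Z(t)=\operatorname{Tr}\chi(P)e^{-itP/h},\qquad Z_0(t)=\frac1{2\pi h}\iint\chi(p)e^{-itp/h}\,dx\,d\xi .$$

At a saddle $z$, let $\pm\sigma_z$, with $\sigma_z>0$, be the eigenvalues of the linearised Hamiltonian field. At an extremum, let $\omega_z$ be the frequency, taken negative at a maximum. Summing over the critical points at level $0$, set
$$F_{\rm hyp}(t)=\sum_{\text{saddles}}\frac{e^{-itp_1(z)}}{2\sinh(\sigma_zt/2)},\qquad F_{\rm ell}(t)=\sum_{\text{extrema}}\frac{e^{-itp_1(z)}}{2i\sin(\omega_zt/2)}.$$
The use of such fixed-point contributions as spectral invariants follows [GPU].

**Lemma 5.** *There is $t_0>0$ with the following properties.*

(a) *$|Z(t)|\le C/(h+|t|)$ for $|t|\le t_0$.*

(b) *$Z\to F_{\rm hyp}+F_{\rm ell}$ locally uniformly on $(0,t_0)$.*

(c) *Suppose that $p_1=0$, that level $0$ has no extremum, and that all regular leaves over $\operatorname{supp}\chi$ have period greater than $\Lambda$. Then*
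$$\int_{-\Lambda}^{\Lambda}\frac{|Z(t)-Z_0(t)|}{h+|t|}\,dt=O(1).$$

*Proof.* By complex conjugation we may take $t\ge0$. The short-time parametrix [DS, Chapter 10] gives
$$Z(t)=\frac1{2\pi h}\iint e^{i(S(t,x,\eta)-x\eta)/h}(a_0+ha_1)\,dx\,d\eta+O(h^\infty).$$
Here $\partial_tS+p(x,\partial_xS)=0$ and $S|_{t=0}=x\eta$. The amplitudes have bounded derivatives and are supported near $\operatorname{supp}\chi(p)$. The term $a_0$ is independent of $h$, and $a_0|_{t=0}=\chi(p)$.

Write $S-x\eta=-t\psi_t$, so that $\psi_t$ is smooth and $\psi_0=p$. Each critical point of $p$ at level $0$ is fixed by the flow. It is therefore a critical point of $\psi_t$, with value $0$. For small $t$ these points are nondegenerate, and there are no others in the support.

Put $b(r,t)=(2\pi)^{-1}\iint e^{-ir\psi_t}a_0\,dx\,d\eta$. Stationary phase with the parameter $t$ gives
$$Z(t)=\frac1h\,b\Big(\frac th,t\Big)+O\Big(\frac h{h+t}\Big),\qquad b(r,t)=\frac{\beta(t)}r+O(r^{-2})\quad(r\ge1).$$
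The second expansion may be differentiated in $t$. This proves (a).

Let $M_t$ be the linearised flow at a critical point $z$. There $a_0=|S_{x\eta}|^{1/2}e^{-itp_1(z)}$, and the Hessian determinant of $S-x\eta$ is $S_{x\eta}\det(1-M_t)$. For $t>0$ the signature is that of $-p''(z)$. Hence $\beta(t)=t(F_{\rm hyp}+F_{\rm ell})(t)$, which proves (b).

In case (c), this formula gives $\beta(t)=\beta(0)+O(t^2)$. Also $Z_0(t)=h^{-1}b(t/h,0)$. So $Z-Z_0$ is $O(1)$ on $[0,h]$ and $O(t+h/t)$ on $[h,t_0]$.

For $t_0\le t\le\Lambda$, the only fixed points of the time-$t$ flow over $\operatorname{supp}\chi$ are the saddles, and they are nondegenerate. A compactly microlocalised Fourier integral operator of order zero whose fixed points are nondegenerate has trace $O(1)$, by stationary phase [GS, Chapter 11]. Thus $Z=O(1)$ uniformly on this range. Stationary phase also gives $Z_0=O(1)$ there. Integrating these bounds proves (c). ∎

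**Proof of Theorem B.** By Lemma 4, $\tilde p$ is Morse. We show that it is simple. Fix any level, translate it to $0$, and choose $\chi$ and $t_0$ suitable for both operators.

If $f(s)=\int g(t)e^{-its}\,dt$ with $g\in C_c^\infty(-t_0,t_0)$, then
$$\sum_\lambda\chi(\lambda)f(\lambda/h)=\int gZ\,dt.\tag{5}$$
First choose $f\ge0$ with $f\ge1$ on $[-1,1]$. Apply (5) and Lemma 5(a) to its translates. It follows that every interval of length $h$ near $0$ contains $O(|\log h|)$ eigenvalues, uniformly.

So for any fixed $g$, moving the eigenvalues by $o(h/|\log h|)$ changes the left side of (5) by $o(1)$. Lemma 5(b) then gives
$$F_{\rm hyp}-\tilde F_{\rm hyp}=\tilde F_{\rm ell}-F_{\rm ell}$$
on $(0,t_0)$, and hence as meromorphic functions.

Multiply this identity by the product of all the factors $\sin(\omega_zt/2)$ for both symbols. The right side becomes a trigonometric polynomial, while the left side tends to $0$ as $t\to+\infty$. So both sides vanish.

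For $t>0$,
$$F_{\rm hyp}(t)=\sum_z\sum_{n\ge0}e^{-t(\sigma_z(n+1/2)+ip_1(z))}.$$
The asymptotics as $t\to\infty$ determine the multiset of exponents. An exponent of least real part equals $\sigma_z/2+ip_1(z)$ for some saddle $z$. Subtract the contribution of that saddle and repeat. This shows that $p$ and $\tilde p$ have equally many saddles at each level.

If $p$ has an extremum at the level, it has exactly one, so $F_{\rm ell}\neq0$. Then $\tilde p$ has at least one extremum at that level.

The graph $\tilde\Gamma$ is connected, its vertices have degree $1$ or $3$, and finitely many have degree $3$. It is therefore finite. Both symbols are proper on $\mathbb R^2$, so each tends to $+\infty$ or to $-\infty$ at infinity. Morse theory gives, for each of them,
$$\#\text{extrema}-\#\text{saddles}=1.$$
So they have equally many extrema. Hence $\tilde p$ has exactly one extremum at each extremal value of $p$, and no others. Thus $\tilde p$ is simple.

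By (W), the two symbols have the same range, a half-line. At an energy outside it there are no leaves, and hence no twins. Theorem A applies. ∎

## 6. Proof of Theorem C

Necessity follows from Lemma 4 and Lemma 3(d). For sufficiency, we first separate the leaves of a level by a standard quasimode argument.

### 6.1 Separating the leaves

We allow finite direct sums of admissible operators. Their symbols are functions on disjoint unions of planes.

**Lemma 6.** *Let $Q,Q'$ be such sums, admissible near $c$, with zero subprincipal symbols. Let $K_1,\dots,K_r$ and $K_1',\dots,K_r'$ be their leaves at level $c$. Suppose there are compactly supported Hamiltonian diffeomorphisms $\kappa_i$ of the plane with $\kappa_i(K_i)=K_i'$ and $q'\circ\kappa_i=q$ near $K_i$. Then $Q,Q'$ are isospectral modulo $O(h^2)$ near $c$.*

*If all $\kappa_i$ are the identity and the full symbols agree modulo $O(h^\infty)$ near the $K_i$, then the precision is $O(h^\infty)$, for any subprincipal symbols.*

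*Proof.* Choose real cutoffs $\chi_i$, equal to $1$ near $K_i$ and supported where $q'\circ\kappa_i=q$. Take their supports pairwise disjoint, and likewise the sets $\kappa_i(\operatorname{supp}\chi_i)$.

Let $U_i$ be the unitary propagator of the Weyl quantization of a Hamiltonian generating $\kappa_i$. Egorov's theorem holds for $U_i$ with error $O(h^2)$. Put $W=\sum U_i\mathrm{Op}_h(\chi_i)$.

For small $\varepsilon$, the projector $\Pi=1_{[c-\varepsilon,c+\varepsilon]}(Q)$ is microlocalised in the union of the interiors of the sets $\{\chi_i=1\}$. Hence
$$\|(Q'W-WQ)\Pi\|\le Ch^2,\qquad \Pi W^*W\Pi=\Pi+O(h).$$

Let $B=[b-d,b+d]\subset[c-\varepsilon,c+\varepsilon]$, and let $B_\delta$ be its $\delta$-neighbourhood. Put $X=1_{\mathbb R\setminus B_\delta}(Q')\,W\,1_B(Q)$. Then
$$(d+\delta)\|X\|\le\|(Q'-b)X\|\le d\|X\|+Ch^2.$$
For $\delta=2Ch^2$ we get $\|X\|\le\frac12$. So $1_{B_\delta}(Q')W$ is injective on the range of $1_B(Q)$.

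Thus $Q'$ has at least as many eigenvalues in $B_\delta$ as $Q$ has in $B$, and the same holds with the roles reversed. Hall's marriage theorem gives injections in both directions that move eigenvalues near $c$ by $O(h^2)$. The Schröder–Bernstein argument combines them into the required matching.

In the last case of the statement, take $U_i=1$. The intertwining error is then $O(h^\infty)$. ∎

Let $K$ be a leaf at level $c$ of a Morse symbol $p$. Let $U$ be the component of $p^{-1}(c-\varepsilon,c+\varepsilon)$ containing $K$, with $\varepsilon$ small. On $U$ put $q_K=c+\zeta(p-c)$, where $\zeta$ is smooth and nondecreasing, equals the identity near $0$, and is locally constant for $|s|\ge\varepsilon/2$.

Each component of $\mathbb R^2\setminus U$ is bounded by a single circle, so $q_K$ extends by constants to the plane. Its only leaf at level $c$ is $K$. If $p_1=0$, Lemma 6 shows that
$$P\ \text{ and }\ \bigoplus_K\mathrm{Op}_h(q_K)\ \text{ are isospectral modulo }O(h^2)\text{ near }c.\tag{6}$$

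### 6.2 Sufficiency

Assume that $\tilde p$ is Morse and that the multisets of actions agree. By Lemma 2, the labels $(T,A)$ agree. By locality, it suffices to work near one level, which we translate to $0$.

Near $0$, the labels agree separately for bounded and unbounded strands. Decompose both operators by (6). The summands coming from regular leaves and extrema have, in total, the same solutions of (BS). So these parts are isospectral modulo $O(h^2)$.

It remains to compare the sums $Q,\tilde Q$ over the leaves containing saddles. For $0<|E|<2\varepsilon_0$, with $\varepsilon_0$ small, they have the same labels. In particular they have the same total period, which we again denote by $R(E)\asymp|\log|E||$. By (BS), they are isospectral modulo $O(h^2)$ away from $0$.

**Numbering the eigenvalues.** Choose $E_\pm(h)$ near $\pm\varepsilon_0$, in the middle of gaps of length at least $h/C$ in the union of the spectra. List the eigenvalues in $(E_-,E_+)$ increasingly as $(\lambda_j)$ and $(\tilde\lambda_j)$.

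Let $\chi$ be a cutoff as in Section 5, supported in $(-\varepsilon_0/2,\varepsilon_0/2)$. The matching away from $0$ gives
$$\sum_{\pm\lambda_j>0}(1-\chi(\lambda_j))=\sum_{\pm\tilde\lambda_j>0}(1-\chi(\tilde\lambda_j))+O(h).\tag{7}$$
By (W), we also have $\operatorname{Tr}\chi(Q)=\operatorname{Tr}\chi(\tilde Q)+O(h)$. So the two lists have equal length for small $h$. Counting from $E_-$ or from $E_+$, we obtain, for each fixed $\varepsilon>0$,
$$\lambda_j-\tilde\lambda_j=O_\varepsilon(h^2)\qquad\text{if }|\lambda_j|\ge\varepsilon.\tag{8}$$

**A uniform Weyl estimate.** We use a Tauberian argument over a long time interval, as in [DG]. It applies because all periods tend to infinity at level $0$.

Fix $\Lambda\ge1$ and put $\eta=h/\Lambda$. Shrink the support of $\chi$ so that Lemma 5(c) applies to every summand. Below, $C$ is independent of $\Lambda$ and $\chi$, while $C_\Lambda$ may depend on both. Define the measures
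$$n=\sum_j\chi(\lambda_j)\delta_{\lambda_j},\qquad w=(2\pi h)^{-1}\chi R\,dE.$$

Let $\rho\ge0$ be a Schwartz function with integral $1$, positive on $[-1,1]$, whose Fourier transform is supported in $[-1,1]$. Put $k(s)=\eta^{-1}\rho(s/\eta)$. For any interval $B$ of length at most $4$, Fourier inversion and Lemma 5(c) give
$$|(k*(n-w))(B)|\le C\int_{-\Lambda}^\Lambda\frac{|Z-Z_0|}{h+|t|}\,dt\le C_\Lambda.\tag{9}$$

If $B$ has length $\eta$, it follows that
$$n(B)\le C(k*n)(B)\le C(k*w)(B)+C_\Lambda.$$
Put $m_E(\lambda)=(1+|\lambda-E|/\eta)^{-3}$ and $\ell(E)=|\log(\eta+|E|)|$, for $|E|\le\varepsilon_0$. Summing over consecutive intervals of length $\eta$ gives
$$\int m_E\,d(n+w)\le C\int m_E\,dw+C_\Lambda\le\frac C\Lambda\,\ell(E)+C_\Lambda.$$
The last inequality uses $R(\lambda)\le C|\log|\lambda||$.

On $\operatorname{supp}\chi$, the functions $1_{\lambda\le E}$ and $\int_{-2}^Ek(s-\lambda)\,ds$ differ by at most $Cm_E(\lambda)$. Together with (9), this yields
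$$|(n-w)((-\infty,E])|\le\frac C\Lambda\,\ell(E)+C_\Lambda.\tag{10}$$
The same estimate holds for $\tilde Q$, with the same $w$.

**Conclusion.** Choose $\varepsilon_\Lambda>0$ so small that, for $|E|\le2\varepsilon_\Lambda$ and small $h$, we have $\chi(E)=1$ and $1+C_\Lambda\le\ell(E)/\Lambda$. Let $N,\tilde N$ be the counting functions of the two lists. By (7) and (10), on this range both have the form
$$d(h)+w((-\infty,E])+O(\ell(E)/\Lambda),$$
with the same number $d(h)$ and with an implied constant independent of $\Lambda$.

For fixed $M$, we have $w([E,E+M\eta])\ge M\ell(E)/(C\Lambda)$, after decreasing $\varepsilon_\Lambda$ if necessary. So for a sufficiently large $M$, independent of $\Lambda$,
$$\tilde N(E-M\eta)\le N(E)\le\tilde N(E+M\eta)\qquad(|E|\le\varepsilon_\Lambda).$$
Hence $|\lambda_j-\tilde\lambda_j|\le Mh/\Lambda$ whenever $|\lambda_j|<\varepsilon_\Lambda$. Combining this with (8),
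$$\limsup_{h\to0}\ h^{-1}\max_j|\lambda_j-\tilde\lambda_j|\le M/\Lambda.$$
Since $\Lambda$ is arbitrary, Theorem C follows. ∎

## 7. Exchanges, and the proof of Theorem D

In this section $\nu=(T,A)$. Let $\gamma,\gamma'$ be regular twins of a Morse symbol $p$, at energy $c$. They bound closed discs $D,D'$ of equal area. These discs cannot be nested, so they are disjoint.

Identifying action-angle coordinates $(A,\varphi)$ gives a symplectomorphism $\kappa$ from a neighbourhood of $\gamma$ to one of $\gamma'$. It sends the inner side to the inner side. Since the jets agree, $p\circ\kappa-p$ is flat along $\gamma$.

After shrinking its domain, extend $\kappa$ to a compactly supported diffeomorphism of the plane. The areas of $D$ and $D'$ agree, so Moser's theorem on each side of $\gamma$ makes the extension symplectic. It is then Hamiltonian, since the compactly supported symplectomorphism group of the plane is connected, by the theorems of Smale and Moser.

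The **exchange** of $\gamma$ and $\gamma'$ is the smooth symbol
$$p^\sharp=p\circ\kappa\ \text{ on }D,\qquad p^\sharp=p\circ\kappa^{-1}\ \text{ on }D',\qquad p^\sharp=p\ \text{ elsewhere.}$$
Its Reeb graph is obtained by cutting $\Gamma$ at $\gamma,\gamma'$ and reconnecting crosswise. All leaves keep their energies and labels. Put $P^\sharp=P+\mathrm{Op}_h(p^\sharp-p)$, which is admissible.

**Lemma 7.** *If $p_1=0$, then $P$ and $P^\sharp$ are isospectral modulo $O(h^2)$.*

*Proof.* At a level other than $c$, each leaf lies inside $D$, inside $D'$, or outside both. Lemma 6 applies, with $\kappa_i$ equal to $\kappa$, $\kappa^{-1}$ or the identity.

At level $c$, decompose by (6), and treat the leaves other than $\gamma,\gamma'$ in the same way. For the two remaining summands, the unordered pair of actions at each energy is unchanged. So (BS) has the same solutions. ∎

**Proof of Theorem D.** Clearly 1 implies 2, and Lemma 7 shows that 2 implies 3.

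Assume 3, and let $\tilde P$ be as in 1. By Theorem C and Lemma 2, $\tilde p$ is Morse and the multisets of jets agree at every common regular value.

At each level, $p$ has $0$ or $3$ unbounded strands, and therefore so does $\tilde p$. A leaf with $v$ saddles contributes $v+2$ such strands. So $\tilde p$ has the same number of saddles as $p$ at each level, namely $0$ or $1$. Counting the strands with $A\to0$ on each side shows that the numbers of minima and of maxima also agree at each level.

*Claim.* For every finite set $F$ of regular values, there are a graph $\Gamma^\sharp$, obtained from $\Gamma$ by finitely many exchanges, and an energy-preserving homeomorphism $\tilde\Gamma\to\Gamma^\sharp$ that preserves $T$ over $F$.

To prove the claim, fix $c\in I$ and sort the strands of both graphs near $c$ into classes:

- one class for strands tending to a saddle leaf;
- one class for strands tending to an extremum;
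- one class for each jet of a regular limit leaf.

Strands in different classes have different jets at all energies close to $c$ and distinct from it. Choose an open interval $U_c\subset I$, centred at $c$, on which this holds. Require also that $U_c\setminus\{c\}$ contain no critical value and no point of $F$.

Take a compact interval in $I$ containing $F$ and all critical values. From the intervals $U_c$ centred in it, extract a minimal finite subcover, with centres $c_1<\dots<c_r$. All critical values and all points of $F$ are among these centres. By minimality, consecutive intervals overlap. So we can choose
$$E_i\in U_{c_i}\cap U_{c_{i+1}}\cap(c_i,c_{i+1}),\qquad 1\le i<r.$$
Choose also $E_0<c_1$ in $U_{c_1}$ and $E_r>c_r$ in $U_{c_r}$.

Over each $E_i$, choose a jet-preserving bijection from the leaves of $\tilde p$ to those of $p$. Extend it along strands over the component of $I\setminus\{c_1,\dots,c_r\}$ containing $E_i$. Call the resulting map $\Phi$.

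On both sides of each $c_i$, the map $\Phi$ preserves classes. So it extends continuously and bijectively to the vertices. At a regular leaf $y$ over $c_i$, the two one-sided limits $\Phi(y-)$ and $\Phi(y+)$ are regular leaves with the same jet as $y$.

The permutation $\Phi(y-)\mapsto\Phi(y+)$ is therefore a product of transpositions of twins. After performing the corresponding exchanges, $\Phi$ becomes a homeomorphism. It preserves $T$ on the regular leaves over every $c_i$, which proves the claim.

By 3, the graph $\Gamma^\sharp$ is isomorphic to $\Gamma$, preserving energy and period. So for every finite $F$ there is an energy-preserving homeomorphism $\tilde\Gamma\to\Gamma$ that preserves $T$ over $F$.

There are only finitely many energy-preserving homeomorphisms $\tilde\Gamma\to\Gamma$, since each is determined by its action on edges. Let $F$ run through an increasing sequence of finite sets with dense union. One homeomorphism occurs infinitely often, and by continuity it preserves $T$ everywhere. Lemma 1 gives 1.

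It remains to check the sufficient conditions. Suppose that any two edges containing a pair of twins have the same energy interval and the same function $A$. At least one of their two ends is not extremal. At that end, both edges meet the same saddle or both run to an end of $I$. An exchange therefore produces an isomorphic labelled graph. This can be iterated, so 3 holds.

The supposition is vacuous if there are no twins. It also holds for an even double well, meaning $p(-z)=p(z)$ with exactly two minima and one saddle, since the symmetry interchanges the two branches.

If $p$ is analytic, the actions of the two edges agree on the intersection of their energy intervals. Neither edge can end while the other continues, because $A\to0$ or $T\to\infty$ at a vertex. So the supposition holds in this case too. ∎

## 8. Sharpness

Write $z=(x,\xi)$.

**Example 1: a continuum of isospectral smooth symbols.** Let $I=\mathbb R$, and let $P=\mathrm{Op}_h(p)$ be admissible, with $p$ a simple double well. Arrange that $p^{-1}([1,2])$ consists of two disjoint annuli, on which $p=|z-z_i|^2$ for $i=1,2$. Put $H_i=\mathrm{Op}_h(|z-z_i|^2)$.

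Choose nonzero functions $b_n\in C_c^\infty(5/4,7/4)$, supported in disjoint intervals, with $\|b_n\|_{C^n}\le2^{-n}$ for $n\ge1$. For a partition $\mathbb N=S_1\sqcup S_2$, put
$$g_i=\sum_{n\in S_i}b_n,\qquad P_S=P+g_1(H_1)+g_2(H_2).$$
By functional calculus, $P_S$ is admissible, with a simple principal symbol and zero subprincipal symbol.

Away from $[5/4,7/4]$, Lemma 6 shows that $P_S$ is isospectral to $P$ modulo $O(h^\infty)$. On $(1,2)$, it is isospectral modulo $O(h^\infty)$ to $\bigoplus_i(H_i+g_i(H_i))$. The spectrum of this sum consists of the pairs
$$\Big\{s,\ s+\sum_nb_n(s)\Big\},\qquad s=h,3h,5h,\dots,$$
which do not depend on the partition. So all the $P_S$ are isospectral modulo $O(h^\infty)$.

The two wells are distinguished by their minimum values, and the period function of well $i$ determines $g_i$. Hence the principal symbols are pairwise inequivalent.

**Example 2: the precision $o(h)$.** Let $I=(0,1)$. Take symbols that consist, below energy $2$, of two harmonic wells with minimum value $0$. Let the periods be $1,4$ for $p$ and $2,3$ for $\tilde p$. Both eigenvalue counting functions are $5E/(2\pi h)+O(1)$, so the operators are isospectral modulo $O(h)$. Neither symbol has twins, and they are inequivalent.

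**Example 3: the remaining hypotheses.** Let $P=\mathrm{Op}_h(|z|^2/2)$. Let $\tilde P$ have, below energy $2$, two wells with full symbols $|z-z_\pm|^2\pm h/2$. Since
$$\{h(n+\tfrac12):n\ge0\}=\{h(2n+1)\pm\tfrac h2:n\ge0\},$$
Lemma 6 shows that the operators are isospectral modulo $O(h^\infty)$ on $(-\infty,1)$.

Taking $I=(0,1)$ shows that the condition at one energy in Theorem A cannot be dropped. Neither can the condition $\tilde p_1=0$ in Theorems C and D. Taking $I=(-\infty,1)$ shows that Theorem B fails for a half-line.

**Example 4: extrema must be allowed as twins.** Let $G_1,G_2$ be smooth near $0$, with $G_i(0)=0$ and $G_i'>0$. Suppose they agree for $E\le0$ and differ for $E>0$.

Using radial symbols in two distant discs, construct $p$ with two edges over a small interval about $0$. One edge passes through level $0$ with action $1+G_1$. The other starts at a minimum of value $0$ and has action $G_2$. Define $\tilde p$ by interchanging $G_1$ and $G_2$.

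These symbols are inequivalent. Yet for $h=1/(2\pi n)$, the rule (BS) has the same solutions for both. So their Weyl quantizations are isospectral modulo $O(h^2)$ along this sequence.
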